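\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HomLie}{HomLie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\K}{\mathbb K}
\newcommand{\id}{\operatorname{id}}
\newcommand{\OO}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{\Large\bfseries Hom--Lie structures on simple Lie algebras\\
and the standard identity of degree five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Sun, Zhang and Zhu determined the Hom--Lie structures on all
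finite-dimensional simple Lie algebras over an algebraically closed field of
characteristic other than \(2\) and \(3\), by going through the
Block--Wilson--Premet--Strade list.  We give a short proof of their theorem
which uses neither that list nor root systems.  A calculation with one odd
element shows that a non-scalar Hom--Lie structure forces the standard
identity of degree five, and hence a subalgebra of codimension one.  This
leaves only \(\mathfrak{sl}_2\) and the Zassenhaus algebras, whose Hom--Lie
structures are computed directly.
\end{abstract}

\section{Introduction}

A linear endomorphism \(\varphi\) of a Lie algebra \(L\) over a field \(\K\)
is called a \emph{Hom--Lie structure} if the alternating trilinear map
\[
 J_\varphi(x,y,z)=[[x,y],\varphi z]+[[z,x],\varphi y]+[[y,z],\varphi x]
\]
is zero.  These endomorphisms form a vector space \(\HomLie(L)\), which
contains \(\id_L\) by the Jacobi identity.

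The condition goes back to work of Hartwig, Larsson and Silvestrov~\cite{HLS}.
In characteristic zero, Xie, Jin and Liu~\cite{XJL} showed that
\(\mathfrak{sl}_2\) is the only finite-dimensional simple Lie algebra over an
algebraically closed field with a non-scalar Hom--Lie structure.  Makhlouf and
Zusmanovich~\cite{MZ} conjectured that characteristic \(p>3\) adds just the
Zassenhaus algebras, whose Hom--Lie structures were later found by
Zusmanovich~\cite{Z}.  Sun, Zhang and Zhu~\cite{SZZ} recently proved the
conjecture.  They give separate arguments for the classical, Witt, special,
Hamiltonian, contact and Melikian algebras, pass to filtered deformations, and
conclude by the Block--Wilson--Premet--Strade classification.

Here we replace all of these steps by an argument that applies to every simple
algebra at once.  To state the result, fix a basis \((e_-,h,e_+)\) of
\(\mathfrak{sl}_2\) with \([e_\pm,h]=\pm e_\pm\) and \([e_-,e_+]=h\).  In
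characteristic \(p\), the divided-power algebra \(\OO(1;n)\) has basis
\(x^{(i)}\), \(0\leqslant i<p^n\), product
\(x^{(i)}x^{(j)}=\binom{i+j}{i}x^{(i+j)}\) and derivation
\(\partial\colon x^{(i)}\mapsto x^{(i-1)}\), where symbols with an index out
of range are zero.  An element \(u\in\OO(1;n)\) acts on the Zassenhaus algebra
\(W(1;n)=\OO(1;n)\partial\) by \(M_u\colon f\partial\mapsto uf\partial\).

\begin{theorem}[{\cite[Theorem~1.1]{SZZ}}]\label{thm:main}
Suppose that \(\K\) is algebraically closed, that
\(\operatorname{char}\K\neq2,3\), and that \(L\) is simple and
finite-dimensional.
\begin{enumerate}
\item[\textup{(i)}]
For \(L\simeq\mathfrak{sl}_2\), the Hom--Lie structures are the maps whose
matrix in the basis \((e_-,h,e_+)\) has the form
\[
 \begin{pmatrix} a&b&c\\ d&\eta&b\\ e&d&a \end{pmatrix}
 \qquad(a,b,c,d,e,\eta\in\K).
\]
\item[\textup{(ii)}]
For \(L\simeq W(1;n)\), where \(\operatorname{char}\K=p>3\) and
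\(n\geqslant1\), the space \(\HomLie(L)\) is an algebra of dimension \(p^n\)
under composition, and \(u\mapsto M_u\) is an isomorphism of \(\OO(1;n)\)
onto it.
\item[\textup{(iii)}]
For all other \(L\), one has \(\HomLie(L)=\K\id_L\).
\end{enumerate}
\end{theorem}

For \(x_1,\ldots,x_k\in L\), put
\[
 s_k(x_1,\ldots,x_k)=\sum_{\pi\in\mathfrak S_k}\sgn(\pi)\,
 \ad x_{\pi(1)}\cdots\ad x_{\pi(k)} .
\]
The equation \(s_4(x_1,\ldots,x_4)y=0\) is the \emph{standard identity} (of
degree five).  Our main step, Theorem~\ref{thm:scalar}, says that a simple
algebra which does not satisfy it has only scalar Hom--Lie structures.  The
new ingredient is Proposition~\ref{prop:key}, which constructs a commutative
\(2\)-cocycle from an arbitrary Hom--Lie structure.

The surrounding facts are known.  Dzhumadil'daev and Zusmanovich, building on
work of Filippov, showed that a simple algebra with a non-zero commutative
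\(2\)-cocycle satisfies the standard identity \cite[Section~2]{DZ}; the
parallel between their results and the conjecture was noted in~\cite{MZ}.  The
passage from the standard identity to a subalgebra of codimension one is due
to Razmyslov \cite[\S46]{Razmyslov}.  We include short proofs of both facts.
Throughout, we encode \(s_k\) as the \(k\)-th power of an operator with
Grassmann coefficients, as in Rosset's proof of the Amitsur--Levitzki
theorem~\cite{Rosset}.  Beyond linear algebra, the only result used without
proof is the description of simple algebras with a subalgebra of codimension
one (Theorem~\ref{thm:codim-one}).  It does not depend on the
Block--Wilson--Premet--Strade classification.

From now on \(\K\) is as in Theorem~\ref{thm:main}, and all Lie algebras are
finite-dimensional.  They are assumed simple only where this is stated.

Section~\ref{sec:basic} sets up the notation and the basic identities.
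Section~\ref{sec:exceptions} computes the two exceptional spaces.
Section~\ref{sec:without} deals with the algebras in which the standard
identity fails.  Section~\ref{sec:with} deals with those in which it holds,
and ends with the proof of Theorem~\ref{thm:main}.

\section{Basic identities for Hom--Lie structures}\label{sec:basic}

This section attaches a symmetric bilinear map to each Hom--Lie structure,
introduces Grassmann coefficients, and applies them to two familiar kinds of
Hom--Lie structure.

\subsection{The module action and the symmetric map}

The equation \(J_\varphi=0\) can be written as
\begin{equation}\label{eq:HJ}
 [\varphi x,[a,b]]=[[x,a],\varphi b]+[\varphi a,[x,b]].
\end{equation}
Let \(L\) act on \(\End(L)\) by \(x\cdot\varphi=[\ad x,\varphi]\).  As
\(\ad x\) is a derivation, the map \(\varphi\mapsto J_\varphi\) is
\(L\)-equivariant, so its kernel \(\HomLie(L)\) is a submodule
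\cite[Lemma~1]{MZ}.  For the same reason, the symmetric bilinear map
\[
 S_\varphi(a,b)=[a,\varphi b]-[\varphi a,b]
               =(a\cdot\varphi)b+(b\cdot\varphi)a
\]
satisfies
\begin{equation}\label{eq:equivariance}
 S_{x\cdot\varphi}(a,b)
 =[x,S_\varphi(a,b)]-S_\varphi([x,a],b)-S_\varphi(a,[x,b]).
\end{equation}

We shall twice use the fact that \emph{a trilinear map which is symmetric in
one pair of arguments and skew-symmetric in another is zero}.  Indeed, the
product of the two transpositions has order three and multiplies the map by
\(-1\).  The first application is a special case of a theorem of Bre\v sar and
Zhao on commuting maps~\cite{BZ}.

\begin{lemma}\label{lem:S-zero}
Let \(L\) be simple.  If \(\varphi\in\HomLie(L)\) and \(S_\varphi=0\), then
\(\varphi\) is scalar.
\end{lemma}

\begin{proof}
Since \([\varphi u,v]=[u,\varphi v]\) for all \(u,v\), identity \eqref{eq:HJ}
becomes
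\[
 [x,\varphi[a,b]]=[x,[a,\varphi b]]-[a,[x,\varphi b]]+[a,\varphi[x,b]].
\]
This says that \([x,(a\cdot\varphi)b]\) is symmetric in \(x,a\).  It is
skew-symmetric in \(a,b\) because \(S_\varphi=0\), so it is zero.  The centre
of \(L\) is trivial, hence \(\varphi\) commutes with \(\ad L\), and Schur's
lemma applies.
\end{proof}

\subsection{Grassmann coefficients}

Choose a basis \(e_1,\ldots,e_m\) of \(L\), and let \(\Lambda\) be the
Grassmann algebra on generators \(\varepsilon_1,\ldots,\varepsilon_m\).  For a
vector space \(V\), the \emph{coefficients} of an element of
\(\Lambda\otimes V\) are the vectors attached to the monomials
\(\varepsilon_{i_1}\cdots\varepsilon_{i_k}\) with \(i_1<\cdots<i_k\).  The
words \emph{even} and \emph{odd} refer to the degree in \(\Lambda\), and \(V\)
is identified with \(1\otimes V\).  We extend every multilinear map \(F\) by
\[
 F(\lambda_1\otimes v_1,\ldots,\lambda_r\otimes v_r)
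 =\lambda_1\cdots\lambda_r\otimes F(v_1,\ldots,v_r).
\]
This applies in particular to the bracket, to \(\ad\), to \(S_\varphi\), and
to the composition and evaluation of operators.  A multilinear identity then
remains true for even and odd arguments, once each term is given the sign of
the order in which the odd arguments occur in it.  For example, the bracket of
two odd elements is symmetric.  If \(\varphi\in\Lambda\otimes\HomLie(L)\) is
even, then \eqref{eq:HJ} holds as written unless \(x\) and \(a\) are both odd,
in which case its last term changes sign.

Define
\[
 \theta=\sum_i\varepsilon_i\otimes e_i,\qquad
 \Omega=\tfrac12[\theta,\theta]
       =\sum_{i<j}\varepsilon_i\varepsilon_j\otimes[e_i,e_j],\qquad
 t=\ad\theta .
\]
The Jacobi identity gives
\[
 t^2=\ad\Omega,\qquad t\Omega=0,\qquad t^2\theta=0 .
\]
Thus \(t\) is an odd derivation of \(\Lambda\otimes L\), and \(t^2\) is an
even one.

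The coefficients of \(t^k\) are the operators
\(s_k(e_{i_1},\ldots,e_{i_k})\), so the standard identity is the equation
\(t^4=0\).  Let \(R_k\subseteq\End(L)\) be the span of these coefficients.  It
is also the span of all values of \(s_k\), and is therefore an
\(L\)-submodule.  Note that, for any submodule \(R\subseteq\End(L)\), the span
\(RL\) of the images of its elements is an ideal of \(L\).

\begin{lemma}\label{lem:theta}
If \(\varphi\in\Lambda\otimes\HomLie(L)\) is even, then
\[
 t^2\varphi\theta=0
 \qquad\text{and}\qquad
 \ad(\varphi\theta)\,t=t^2\varphi .
\]
\end{lemma}

\begin{proof}
By linearity we may take \(\varphi\in\HomLie(L)\).  The coefficients of
\(t^2\varphi\theta=[\Omega,\varphi\theta]\) are
\(J_\varphi(e_i,e_j,e_k)=0\).  For \(x=a=\theta\), identity \eqref{eq:HJ}
reads \([\varphi\theta,tb]=2t^2\varphi b-[\varphi\theta,tb]\), which is the
second assertion.
\end{proof}

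\subsection{Half-derivations, antiderivations and commutative cocycles}

Consider the condition
\begin{equation}\label{eq:kappa}
 \kappa\,\varphi[x,y]=[\varphi x,y]+[x,\varphi y]\qquad(x,y\in L)
\end{equation}
on \(\varphi\in\End(L)\).  It defines \emph{half-derivations} when
\(\kappa=2\) and \emph{antiderivations} when \(\kappa=-1\).  Parts (1) and (3)
of the next lemma are Filippov's; see \cite{Filippov} and
\cite[proof of Lemma~2.1]{DZ}.

\begin{lemma}\label{lem:delta}
The following hold in any Lie algebra.
\begin{enumerate}
\item[\textup{(1)}] Half-derivations and antiderivations are Hom--Lie
structures.
\item[\textup{(2)}] Every half-derivation \(\varphi\) satisfies
\(t^3\varphi=\varphi t^3\).
\item[\textup{(3)}] Every antiderivation \(\varphi\) satisfies
\(\varphi t^4=0\).
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:kappa},
\[
 \kappa^2\varphi[[x,y],z]
 =[[\varphi x,y],z]+[[x,\varphi y],z]+\kappa[[x,y],\varphi z].
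\]
Summing cyclically and using the Jacobi identity, we get
\(0=(\kappa-1)J_\varphi\).  This proves~(1).

Put \(A=\ad(\varphi\theta)\).  Then \(A=\kappa\varphi t-t\varphi\) by
\eqref{eq:kappa}.  Lemma~\ref{lem:theta} gives \(At=t^2\varphi\) and
\(t^2A=At^2=t^2\varphi t\).  Substituting for \(A\), we obtain
\[
 t^2\varphi+t\varphi t=\kappa\varphi t^2,
 \qquad
 t^3\varphi=(\kappa-1)t^2\varphi t .
\]
Let \(u_i=t^{3-i}\varphi t^i\).  Multiplying the first relation by \(t\) on
either side, we have
\[
 u_0+u_1=\kappa u_2,\qquad u_1+u_2=\kappa u_3,\qquad u_0=(\kappa-1)u_1 .
\]
Hence \(u_2=u_1\) and \(\kappa u_3=2u_1\).  If \(\kappa=2\), then
\(u_0=u_1=u_3\), which is~(2).  If \(\kappa=-1\), then \(u_0=u_3=-2u_1\), and
\[
 -2u_1t=u_0t=tu_1=tu_2=u_1t .
\]
So \(u_1t=0\), and \(\varphi t^4=u_3t=0\).
\end{proof}

A \emph{commutative \(2\)-cocycle} is a symmetric bilinear map \(\sigma\) from
\(L\times L\) to a vector space such that
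\(\sigma([x,y],z)+\sigma([z,x],y)+\sigma([y,z],x)=0\).

\begin{corollary}[{\cite[Lemma~2.1]{DZ}}]\label{cor:cocycle}
If \(L\) is simple and \(t^4\neq0\), then every commutative \(2\)-cocycle on
\(L\) is zero.
\end{corollary}

\begin{proof}
Taking coordinates, we may assume that the cocycle \(\sigma\) has values in
\(\K\).  Form the semidirect product \(L\ltimes L^*\), in which \(L^*\) is
abelian and \([x,\xi]=-\xi\circ\ad x\), and define
\(\varphi(x+\xi)=\sigma(x,\cdot\,)\in L^*\).  For \(x,y,z\in L\),
\[
 \bigl([\varphi x,y]+[x,\varphi y]\bigr)(z)
 =\sigma(x,[y,z])-\sigma(y,[x,z])=-\sigma([x,y],z),
\]
and both sides of \eqref{eq:kappa} vanish if an argument lies in \(L^*\).
Thus \(\varphi\) is an antiderivation.  By Lemma~\ref{lem:delta}(3), applied
to \(L\ltimes L^*\), it kills every \(s_4(x_1,\ldots,x_4)y\).  Hence
\(\sigma(R_4L,L)=0\).  But \(R_4L\) is a non-zero ideal of \(L\), so it equals
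\(L\).
\end{proof}

\section{The three-dimensional and Zassenhaus algebras}\label{sec:exceptions}

Both exceptional spaces can be read off from the defining identity.  The first
calculation is the usual one; see \cite[Proposition~1]{MZ}.

\begin{proposition}\label{prop:sl2}
The space \(\HomLie(\mathfrak{sl}_2)\) is as described in
Theorem~\ref{thm:main}\textup{(i)}.
\end{proposition}

\begin{proof}
Let \(\varphi\) have matrix \((m_{ij})\).  The only condition is the vanishing
of
\begin{align*}
 -J_\varphi(e_-,h,e_+)
 &=[e_-,\varphi e_+]+[h,\varphi h]+[e_+,\varphi e_-]\\
 &=(m_{12}-m_{23})e_-+(m_{33}-m_{11})h+(m_{21}-m_{32})e_+ .\qedhere
\end{align*}
\end{proof}

For the Zassenhaus algebras, \cite{SZZ} takes the dimension of the Hom--Lie
space from~\cite{Z}.  The following argument does not need it.

\begin{proposition}\label{prop:zassenhaus}
The space \(\HomLie(W(1;n))\) is as described in
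Theorem~\ref{thm:main}\textup{(ii)}.
\end{proposition}

\begin{proof}
Identify \(f\partial\) with \(f\) and write \(f'=\partial f\), so that
\([f,g]=fg'-gf'\).  Since \([uf,g]+[f,ug]=2u[f,g]\), each \(M_u\) is a
half-derivation, and hence a Hom--Lie structure.  Clearly \(u\mapsto M_u\) is
an injective algebra homomorphism.

It remains to show that a Hom--Lie structure \(\varphi\) equals
\(M_{\varphi(1)}\).  After subtracting this operator we may assume that
\(\varphi(1)=0\).  Identity \eqref{eq:HJ} for the triple \(1,a,b\) is then
\([a',\varphi b]=[b',\varphi a]\).  Put \(g=\varphi(x^{(1)})\) and
\(v=\varphi(x^{(2)})\).  The choices \(a=x^{(1)}\) and \(a=x^{(2)}\) give
\begin{equation}\label{eq:W}
 (\varphi b)'=g'b'-gb'',
 \qquad
 x^{(1)}(\varphi b)'-\varphi b=v'b'-vb''.
\end{equation}
For \(b=x^{(2)}\), the first equation is \(v'=x^{(1)}g'-g\).  Eliminating
\((\varphi b)'\) from \eqref{eq:W}, we therefore find
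\[
 \varphi b=gb'+kb'',
 \qquad\text{where } k=v-x^{(1)}g \text{ and } k'=-2g .
\]
Differentiate this formula and compare it with the first equation in
\eqref{eq:W}.  The result is \(kb'''=0\) for all \(b\).  Taking \(b=x^{(3)}\)
gives \(k=0\).  Hence \(g=0\) and \(\varphi=0\).
\end{proof}

\section{Algebras without the standard identity}\label{sec:without}

This section contains the main step.  We first derive two properties of
\(S_\varphi\) that hold in any Lie algebra.

\begin{lemma}\label{lem:four-term}
Let \(\varphi\in\HomLie(L)\) and \(S=S_\varphi\).  Then, for all
\(x,y,a,b\in L\),
\begin{equation}\label{eq:four-term}
 S([x,y],[a,b])=S([x,a],[y,b])-S([x,b],[y,a]).
\end{equation}
\end{lemma}

\begin{proof}
As \(S\) is symmetric, the difference of the two sides is alternating in
\(x,y,a,b\).  Its values on increasing quadruples of basis vectors are the
coefficients of \(\frac12S(\Omega,\Omega)\).  By Lemma~\ref{lem:theta},
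\[
 \tfrac12S(\Omega,\Omega)=t^2\varphi\Omega=[\varphi\theta,t\Omega]=0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:key}
Let \(\varphi\in\HomLie(L)\) and \(S=S_\varphi\).  Then
\((a,b)\mapsto S(t^2a,t^2b)\) is a commutative \(2\)-cocycle on \(L\) with
values in \(\Lambda\otimes L\).
\end{proposition}

\begin{proof}
Let \(\psi=\Omega\cdot\varphi=t^2\varphi-\varphi t^2\), an even element of
\(\Lambda\otimes\HomLie(L)\).  Lemma~\ref{lem:theta} for \(\varphi\) gives
\(\psi\theta=0\), and the same lemma for \(\psi\) then gives \(t^2\psi=0\).
We claim that
\begin{equation}\label{eq:key}
 S(t^2a,tb)=[\psi a,tb]\qquad(a,b\in L).
\end{equation}

\smallskip\noindent\textbf{Symmetry of both sides.}
Put \(x=\Omega\) and \(y=\theta\) in \eqref{eq:four-term}.  Since
\([\Omega,\theta]=0\), we get \(S(t^2a,tb)=S(t^2b,ta)\).  Next apply
\eqref{eq:HJ} to \(\psi\), with \(x=\theta\).  Since \(\psi\theta=0\), we get
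\([\psi a,tb]=[\psi b,ta]\).  By polarisation, it is enough to prove
\eqref{eq:key} for \(b=a\).

\smallskip\noindent\textbf{The case \(b=a\).}
The elements \(\theta\), \(\varphi\theta\) and \(ta\) are odd.  Expand
\([\varphi\theta,[ta,ta]]\) first by \eqref{eq:HJ}, and then by the Jacobi
identity and Lemma~\ref{lem:theta}:
\begin{align*}
 [\varphi\theta,[ta,ta]]
   &=[t^2a,\varphi ta]-[\varphi ta,t^2a]=2[t^2a,\varphi ta],\\
 [\varphi\theta,[ta,ta]]
   &=2[[\varphi\theta,ta],ta]=2[t^2\varphi a,ta].
\end{align*}
Thus \([t^2a,\varphi ta]=[t^2\varphi a,ta]\).  Subtracting
\([\varphi t^2a,ta]\) from both sides gives \(S(t^2a,ta)=[\psi a,ta]\), and
the claim follows.

\smallskip\noindent\textbf{Conclusion.}
Replacing \(b\) by \(\lambda\otimes b\) multiplies both sides of
\eqref{eq:key} on the right by \(\lambda\).  We may therefore substitute
\(tb\) for \(b\).  As \(t^2\) is a derivation and \(t^2\psi=0\), this yields
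\[
 S(t^2a,t^2b)=[\psi a,t^2b]=t^2[\psi a,b].
\]
The left-hand side is symmetric in \(a,b\).  Moreover, the cyclic sum of
\(S(t^2a,t^2[b,c])\) is \(-t^2J_\psi(a,b,c)=0\).
\end{proof}

\begin{theorem}\label{thm:scalar}
If \(L\) is simple and \(t^4\neq0\), then \(\HomLie(L)=\K\id_L\).
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:key} and Corollary~\ref{cor:cocycle},
\begin{equation}\label{eq:vanishing}
 S_\varphi(t^2a,t^2b)=0\qquad(\varphi\in\HomLie(L),\ a,b\in L).
\end{equation}
Fix \(\varphi\), and for \(a,b,c\in L\) put
\(F(a,b,c)=S_\varphi(t^2a,[t^2b,c])\).  All elements in this proof are even,
so no extra signs arise.

Since \(t^2[b,c]=[t^2b,c]-[t^2c,b]\), equation \eqref{eq:vanishing} shows that
\(F\) is symmetric in \(b,c\).  Now evaluate \eqref{eq:equivariance}, with
\(x=c\), on the pair \(t^2a,t^2b\).  As \eqref{eq:vanishing} holds for both
\(\varphi\) and \(c\cdot\varphi\), what remains is \(F(b,a,c)+F(a,b,c)=0\).
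Thus \(F\) is also skew-symmetric in \(a,b\), and so \(F=0\).

Finally, put \(x=\Omega\) and \(y=t^2c\) in \eqref{eq:four-term}:
\[
 S_\varphi(t^4c,[a,b])=F(a,c,b)-F(b,c,a)=0 .
\]
Taking coefficients gives \(S_\varphi(R_4L,[L,L])=0\).  Both \(R_4L\) and
\([L,L]\) are non-zero ideals, so \(S_\varphi=0\).  By Lemma~\ref{lem:S-zero},
\(\varphi\) is scalar.
\end{proof}

\section{Algebras with the standard identity and the classification}
\label{sec:with}

It remains to identify the simple algebras with \(t^4=0\).  We use the
following theorem; see Dzhumadil'daev~\cite{Dzh}, and Varea~\cite{Varea} for a
proof over any perfect field of characteristic other than~\(2\).

\begin{theorem}\label{thm:codim-one}
A finite-dimensional simple Lie algebra over \(\K\) with a subalgebra of
codimension one is isomorphic to \(\mathfrak{sl}_2\) or, in positive
characteristic, to \(W(1;n)\) for some \(n\geqslant1\).
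\end{theorem}

The required subalgebra will come from the operators in \(R_3\).  The next two
statements, and the idea of using these operators and their commutativity, go
back to Razmyslov \cite[\S46]{Razmyslov}; see also~\cite{PR}.

\begin{lemma}\label{lem:t3}
If \(L\) is simple and \(t^4=0\), then \(R_3\) is a non-zero space of
commuting half-derivations.
\end{lemma}

\begin{proof}
For \(a=\sum_i\alpha_ie_i\in L\), let \(\iota_a\) be the odd derivation of
\(\Lambda\) with \(\iota_a\varepsilon_i=\alpha_i\), acting on the first factor
of \(\Lambda\otimes\End(L)\).  Then \(\iota_a(t)=\ad a\) and
\(\iota_a(t^2)=(\ad a)t-t\ad a=-\ad(ta)\).  Hence, for \(b\in L\),
\begin{align}
 \iota_a(t^3)\,b&=[a,t^2b]+t[ta,b]=t^2[a,b]-[ta,tb],\label{eq:lin3}\\
 -\iota_a(t^4)\,b&=[ta,t^2b]+t^2[ta,b]=[t^3a,b]+2[ta,t^2b].\label{eq:lin4}
\end{align}

If \(t^3=0\), then \eqref{eq:lin3} equates the skew-symmetric expression
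\(t^2[a,b]\) with the symmetric expression \([ta,tb]\).  Both vanish, so
\([[L,L],[L,L]]=0\), which is impossible.  Thus \(R_3\neq0\).

Since \(t^4=0\), equation \eqref{eq:lin4} gives
\([ta,t^2b]=-\frac12[t^3a,b]\).  Interchanging \(a\) and \(b\) gives
\([t^2a,tb]=-\frac12[a,t^3b]\).  Therefore
\[
 t^3[a,b]=[t^3a,b]+[t^2a,tb]+[ta,t^2b]+[a,t^3b]
         =\tfrac12\bigl([t^3a,b]+[a,t^3b]\bigr).
\]
So the coefficients of \(t^3\) are half-derivations.  They commute with one
another by Lemma~\ref{lem:delta}(2).
\end{proof}

\begin{proposition}\label{prop:codim-one}
If \(L\) is simple and \(t^4=0\), then \(L\) has a subalgebra of codimension
one.
\end{proposition}

\begin{proof}
Suppose first that \(L\cdot R_3=0\).  By Schur's lemma,
\(t^3=\omega\otimes\id_L\) with \(\omega\in\Lambda\) of degree three, and
\(\omega\neq0\) by Lemma~\ref{lem:t3}.  From
\(0=t^4=\sum_i\omega\varepsilon_i\otimes\ad e_i\) we get
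\(\omega\varepsilon_i=0\) for all \(i\), which forces \(\dim L=3\).  Any
\(x\neq0\), together with a lift of an eigenvector of \(\ad x\) on \(L/\K x\),
then spans a subalgebra of codimension one.

Suppose now that \(L\cdot R_3\neq0\), so that the ideal \((L\cdot R_3)L\)
equals \(L\).  The operators in \(R_3\) commute, so they have a common
eigenvector \(0\neq\xi\in L^*\), say \(\xi\circ\rho=\mu(\rho)\xi\) for
\(\rho\in R_3\).  As \(\xi\) does not vanish on \((L\cdot R_3)L\), there is
\(\rho\in R_3\) for which the bilinear form
\[
 B(x,y)=\xi\bigl((x\cdot\rho)y\bigr)=\mu(x\cdot\rho)\,\xi(y)
\]
is non-zero.  The half-derivation identity says precisely that
\((x\cdot\rho)y=(y\cdot\rho)x\).  Thus \(B\) is symmetric, and so
\(B(x,y)=\gamma\,\xi(x)\xi(y)\) with \(\gamma\neq0\).  By the Jacobi identity
and Lemma~\ref{lem:delta}(1),
\[
 B([x,y],z)+B([z,x],y)+B([y,z],x)=\xi\bigl(J_\rho(x,y,z)\bigr)=0 .
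\]
For \(x,y\in\ker\xi\) and \(\xi(z)=1\), this reads \(\gamma\,\xi([x,y])=0\).
Hence \(\ker\xi\) is a subalgebra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (i) and (ii) are Propositions~\ref{prop:sl2} and~\ref{prop:zassenhaus}.
Let \(L\) be isomorphic neither to \(\mathfrak{sl}_2\) nor to a Zassenhaus
algebra.  By Theorem~\ref{thm:codim-one} it has no subalgebra of codimension
one, so \(t^4\neq0\) by Proposition~\ref{prop:codim-one}.
Theorem~\ref{thm:scalar} now gives \(\HomLie(L)=\K\id_L\), which is~(iii).
\end{proof}

\end{document}
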